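\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ms}{\mathsf}
\newcommand{\mk}{\mathfrak}
\newcommand{\G}{\ms G}
\newcommand{\gp}{\mathbf{F}_\Theta}
\newcommand{\grf}{\pi_1(S)}
\newcommand{\bgrf}{\partial_\infty\pi_1(S)}
\newcommand{\UH}{\ms U\mathbf H^2}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Int}{\operatorname{int}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Positivity and dilations]{Positivity, dilations and Anosov representations of surface groups}
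\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guichard, Labourie and Wienhard showed in~\cite{GLW} that every
$\Theta$-positive representation of a closed surface group is $\Theta$-Anosov.

We give a short and elementary proof of this theorem, in full generality. The
diamonds attached to a positive map are strictly nested, so they remain nested
after a small dilation in a linear chart of the flag manifold. Iterating this
dilation along a geodesic gives both the continuity of the boundary map and
the Anosov contraction.

We also give short proofs that the set of $\Theta$-positive representations is
open, and that it is closed among the representations whose image contains a
$\Theta$-loxodromic element.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed connected oriented surface of genus at least~$2$. The
holonomies of hyperbolic structures on~$S$ can be recognized at infinity: they
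are the representations of $\grf$ in $\ms{PSL}_2(\mathbb R)$ that admit an
equivariant, strictly monotone map from the circle $\bgrf$ to the projective
line. Similar descriptions hold in higher rank, for Hitchin representations by
the work of Labourie~\cite{Lab} and of Fock and Goncharov~\cite{FG}, and for
maximal representations by the work of Burger, Iozzi and Wienhard~\cite{BIW}.

The theory of $\Theta$-positivity of Guichard and Wienhard~\cite{GW} covers all
these cases. A positive structure on a semi-simple group~$\G$ provides
substitutes for intervals in the flag manifold $\gp=\G/\ms P_\Theta$, called
\emph{diamonds}, and with them a substitute for monotone maps, called
\emph{positive maps}. A representation is \emph{$\Theta$-positive} when it has an
equivariant positive map defined on some non-empty invariant subset of $\bgrf$.
This subset may be countable, and no continuity is required.

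Our purpose is to give a simple proof of the main theorem of~\cite{GLW}.

\begin{theo}[Guichard--Labourie--Wienhard]\label{thm:A}
Suppose that the semi-simple Lie group $\G$ has a positive structure relative
to~$\Theta$. Then every $\Theta$-positive representation of $\grf$ in $\G$ is
$\Theta$-Anosov, and its limit map extends the given positive map.
\end{theo}

The proof in~\cite{GLW} first extends the positive map by one-sided limits. It
then constructs complete metrics on diamonds, using the parametrization of the
positive semigroup by cones and the $\Theta$-principal $\mk{sl}_2$. A bound on
the ``tripod defect'' and two contraction properties of these metrics lead to
continuity, and afterwards to the Anosov property. Flamm, Tholozan, Wang and
Zhang~\cite{FTWZ} obtained another proof as part of their study of general
Fuchsian groups: they also construct left and right continuous boundary maps,
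and show that these agree at conical limit points. Dey and
Kapovich~\cite[Section~6]{DK} derive the Anosov property from their combination
theorem for amalgams. Yao~\cite[Proposition~3.19]{Yao} treats Fuchsian groups
under the assumption that the positive map is continuous.

The proof below needs no one-sided limits, cones, $\mk{sl}_2$-triples or metrics
on diamonds, and it checks the original dynamical definition of an Anosov
representation directly. It takes about two pages and has two steps.
\begin{itemize}[leftmargin=*]
\item A positive map attaches a diamond $V(I)$ to an interval $I$ of the circle.
By a connectedness argument, $\overline{V(I)}\subset V(J)$ whenever
$\overline I\subset J$.
\item A transverse pair $(p,q)$ turns the set of flags transverse to $q$ into a
vector space with origin~$p$. Multiplication by a scalar in this space is
usually not induced by an element of~$\G$, but it is natural under~$\G$. A
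compact subset of an open set stays in that open set when multiplied by a
scalar $\lambda>1$ close to~$1$. Since $S$ is compact, one value of $\lambda$
works all along a geodesic, so the diamonds shrink like $\lambda^{-n}$.
\end{itemize}

Several ideas here have earlier sources. The principle that strictly nested
sets produce hyperbolicity underlies the multicone criteria of~\cite{BG,BPS}.
In flag manifolds it was used by Burelle and Treib~\cite{BT} and by
Weisman~\cite[Section~7]{Wei}, through invariant metrics on the nested domains.
Bronstein and Davalo~\cite{BD}, and the same authors with Li~\cite{BDL}, work
with a numerical measure of the nesting of cones. Our
Proposition~\ref{pro:nested} is a criterion of this kind, and our contribution
is its proof by dilations. Using the room left by a strict inclusion to dilate
slightly is the device of the Earle--Hamilton fixed point theorem~\cite{EH}.
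Following the diamonds of half-circles along the geodesic flow comes
from~\cite{GLW}. The strict inclusion of diamonds is also a result
of~\cite{GLW}; we reprove it in a few lines from an observation of
Zimmer~\cite{Zim}.

The results of~\cite{GLW} on deformations have short proofs in the same spirit.

\begin{cor}\label{cor:B}
The $\Theta$-positive representations form an open subset of $\Hom(\grf,\G)$.
\end{cor}

Write $\Hom^\Theta(\grf,\G)$ for the space of representations with a
$\Theta$-loxodromic element in their image.

\begin{theo}\label{thm:C}
The $\Theta$-positive representations form an open and closed subset of
$\Hom^\Theta(\grf,\G)$, hence a union of connected components of that space.
\end{theo}

For linear $\G$, this subset is known to be non-empty: one composes a Fuchsian
representation with the $\Theta$-principal $\ms{SL}_2(\mathbb R)$
of~\cite[Section~7]{GW}. Its closedness in the whole of $\Hom(\grf,\G)$ is
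proved in~\cite{BGLPW} by means of a collar lemma, which we do not revisit.

\smallskip
\noindent
{\bf Outline of the paper:} Section~\ref{sec:def} contains the definitions. In
Section~\ref{sec:prop} we prove the strict inclusion of diamonds, and a
deformation lemma that is not needed for Theorem~\ref{thm:A}.
Section~\ref{sec:dil} gives the dilation argument, which does not involve
positivity. Theorem~\ref{thm:A} and Corollary~\ref{cor:B} are proved in
Section~\ref{sec:anosov}, and Theorem~\ref{thm:C} in Section~\ref{sec:closed}.

\tableofcontents

\section{Definitions}\label{sec:def}

\subsection{Flag manifolds}
Let $\G$ be a semi-simple Lie group with Lie algebra~$\mk g$. Let $\Theta$ be a
non-empty set of simple restricted roots such that the parabolic subgroup
$\ms P_\Theta$ is conjugate to its opposite $\ms P_\Theta^{\mathrm{opp}}$. For
$a$ in the compact manifold $\gp=\G/\ms P_\Theta$, we write
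$\ms U_a=\exp(\mk u_a)$ for the unipotent radical of the stabilizer of~$a$, and
$\Omega_a$ for the set of points transverse to~$a$. We use the following
standard facts.
\begin{itemize}[leftmargin=*]
\item Transversality is symmetric, and the transverse pairs form one open
$\G$-orbit in $\gp\times\gp$.
\item If $p$ and $q$ are transverse, then $Z\mapsto\exp(Z)\cdot p$ is a
diffeomorphism from $\mk u_q$ to~$\Omega_q$.
\item Orbit maps have local sections. Thus a point, or a transverse pair, can be
moved to any nearby one by an element of $\G$ close to the identity.
\end{itemize}
Two subsets of $\gp$ are \emph{transverse} if each point of the first is
transverse to each point of the second. A map to $\gp$ is \emph{transverse} if
distinct points have transverse images.

\subsection{Diamonds}
Denote by $\infty$ and $o$ the points of $\gp$ with stabilizers $\ms P_\Theta$
and $\ms P_\Theta^{\mathrm{opp}}$. As in~\cite{GLW}, a \emph{positive structure
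relative to $\Theta$} is a subsemigroup $\ms N$ of $\ms U_\infty$ for which
$\ms N\cdot o$ is a connected component of $\Omega_o\cap\Omega_\infty$.

Identifying $a$ with $\mk u_a$, we see $\gp$ as a set of subalgebras of~$\mk g$.
The automorphisms of $\mk g$ that preserve this set, among which are those
coming from~$\G$, act on $\gp$ and preserve transversality.

\begin{definition}[\sc Diamond]
Let $\psi$ be such an automorphism, and let $a=\psi(o)$ and $b=\psi(\infty)$. The
set $V=\psi(\ms N\cdot o)$ is a \emph{diamond with extremities $a$ and~$b$}, and
its \emph{opposite} is $V^*=\psi(\ms N^{-1}\cdot o)$.
\end{definition}

This definition is consistent~\cite[Section~13]{GW}: it is symmetric in $a$
and~$b$, and $V\mapsto V^*$ is a well-defined involution of the set of diamonds
with extremities $a$ and~$b$. This is needed to define positive representations
in the first place, and our proofs take nothing else from the theory of
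positivity.

By construction, $V$ is a connected component of $\Omega_a\cap\Omega_b$. In
particular diamonds are open, and two diamonds with the same extremities are
equal as soon as they meet.

\begin{lemma}\label{lem:opp}
A diamond and its opposite are transverse.
\end{lemma}
\begin{proof}
For $m$ and $n$ in $\ms N$, the point $mn\cdot o$ lies in $\ms N\cdot o$, so it is
transverse to~$o$. Hence $n\cdot o$ is transverse to $m^{-1}\cdot o$.
\end{proof}

\subsection{Positive configurations and positive representations}

\begin{definition}[\sc Positive configuration]\label{def:pos}
A tuple $(a_1,\dots,a_r)$ of pairwise transverse points, $r\geq3$, is
\emph{positive} if one can choose, for all $i\neq j$, a diamond $V_{i,j}$ with
extremities $a_i$ and $a_j$ so that
\begin{enumerate}
\item\label{pos1} $V_{j,i}=V_{i,j}^*$ for all $i\neq j$,
\item\label{pos2} $a_j\in V_{i,k}$ for all cyclically oriented $(i,j,k)$,
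\item\label{pos3} $V_{i,j}\cup V_{j,k}\subset V_{i,k}$ for all cyclically
oriented $(i,j,k)$.
\end{enumerate}
\end{definition}

Fix a hyperbolic metric on~$S$, so that $\bgrf$ is the oriented boundary circle
of~$\mathbf H^2$. A map from a subset of this circle to $\gp$ is \emph{positive}
if it takes cyclically oriented triples and quadruples to positive ones.

\begin{definition}[\sc Positive representation]
A homomorphism $\rho$ from $\grf$ to $\G$ is \emph{$\Theta$-positive} if some
non-empty $\grf$-invariant subset $A$ of $\bgrf$ carries a $\rho$-equivariant
positive map $\xi\colon A\to\gp$.
\end{definition}

All orbits of $\grf$ in the circle are dense, and therefore so is~$A$.

For $x\neq y$, the \emph{open interval} $I={]x,y[}$ is the open arc going from
$x$ to~$y$, and we set $I^*={]y,x[}$. A \emph{closed interval} is either the
closure of an open interval or a single point.

\subsection{Anosov representations}
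Let $\phi_t$ be the geodesic flow on the unit tangent bundle~$\UH$, and let $v^+$
and $v^-$ be the forward and backward endpoints of a vector~$v$. The quotient
$\ms US$ of $\UH$ by $\grf$ is compact. Given a representation~$\rho$, a
partition of unity provides a continuous family $(\|\cdot\|_v)_{v\in\UH}$ of
Riemannian metrics on $\gp$ such that $\|\rho(\gamma)u\|_{\gamma v}=\|u\|_v$.

\begin{definition}[\sc Anosov representation \cite{Lab,GW12}]
The representation $\rho$ is \emph{$\Theta$-Anosov} if there are a continuous,
transverse, $\rho$-equivariant map $\xi\colon\bgrf\to\gp$, called the
\emph{limit map}, and a number $T>0$, such that
\begin{equation}\label{eq:anosov}
\|u\|_v\leq\tfrac12\|u\|_{\phi_Tv}
\quad\text{for all $v\in\UH$ and $u\in\ms T_{\xi(v^+)}\gp$}\ .
\end{equation}
\end{definition}

As $\ms US$ is compact, this amounts to an estimate
$\|u\|_v\leq Ce^{-ct}\|u\|_{\phi_tv}$ for all $t\geq0$, with $c>0$, and does not
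depend on the metrics. Replacing $v$ by $-v$ gives the corresponding estimate at
$\xi(v^-)$ for the reversed flow.

In~\cite{GLW} the contraction is required on a neighborhood of the section
$v\mapsto\xi(v^+)$. This follows from~\eqref{eq:anosov}. Indeed, let
$\mathcal V_v$ be the ball of center $\xi(v^+)$ and radius $\varepsilon$ for
$\|\cdot\|_v$. For $\varepsilon$ small, continuity and compactness give
$\|\cdot\|_v\leq\frac23\|\cdot\|_{\phi_Tv}$ on $\mathcal V_{\phi_Tv}$ for
all~$v$, and thus also $\mathcal V_{\phi_Tv}\subset\mathcal V_v$.

\section{Properties of positivity}\label{sec:prop}

\subsection{Inclusion of diamonds}
Positive maps enter the proof of Theorem~\ref{thm:A} only through the next
statement. Call \emph{$A$-interval} an open interval with both endpoints in~$A$.

\begin{proposition}[\sc Strict inclusion]\label{pro:incl}
Let $\xi$ be a positive map defined on a dense subset $A$ of the circle. For each
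$A$-interval $I={]x,y[}$, there is a unique diamond $V(I)$ with extremities
$\xi(x)$ and $\xi(y)$ that contains $\xi(A\cap I)$. Moreover
\begin{enumerate}
\item\label{incl1} $V(I^*)=V(I)^*$,
\item\label{incl2} $\overline{V(I)}\subset V(J)$ for every $A$-interval $J$
containing $\overline I$.
\end{enumerate}
\end{proposition}

We will use the following observation, which appears with this proof
in~\cite[Section~5]{Zim}.

\begin{lemma}\label{lem:closed}
If $O$ is open in $\gp$, the set of points transverse to $O$ is closed.
\end{lemma}
\begin{proof}
Let $a$ be a limit of points $a_m$ transverse to~$O$, and write $a_m=h_m\cdot a$
with $h_m$ tending to the identity in~$\G$. Let $b$ be in~$O$. For $m$ large,
$h_m\cdot b$ is in~$O$, hence transverse to $h_m\cdot a$. So $b$ is transverse
to~$a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:incl}]
Two distinct points of $A\cap I$ fit in a cyclically oriented quadruple
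$(x,z,z',y)$, so their images lie in a common diamond $V_{1,4}$ with extremities
$\xi(x)$ and $\xi(y)$. Such diamonds being equal or disjoint, $V(I)$ exists and
is unique. For a cyclically oriented quadruple $(x,z,y,z')$ in~$A$, we get
$V(I)=V_{1,3}$ and $V(I^*)=V_{3,1}$. This proves item~\eqref{incl1}.

Let $J={]x',y'[}$ contain $\overline I$. Then $x'$ and $y'$ are in $I^*$, so
$\xi(x')$ and $\xi(y')$ are in the open set $V(I)^*$. By Lemmas~\ref{lem:opp}
and~\ref{lem:closed}, $\overline{V(I)}$ is transverse to this open set. Hence
$\overline{V(I)}$ is a connected subset of
$\Omega_{\xi(x')}\cap\Omega_{\xi(y')}$. It meets the connected component $V(J)$,
since both contain $\xi(A\cap I)$, and is therefore contained in it.
\end{proof}

\subsection{Deformations}
This paragraph serves only for Corollary~\ref{cor:B} and Theorem~\ref{thm:C}.
Its lemma is a version of the deformation lemmas of~\cite[Section~3]{GLW}.

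\begin{lemma}[\sc Deformation]\label{lem:deform}
The positive $r$-tuples form an open and closed subset of the space of
$r$-tuples of pairwise transverse points.
\end{lemma}
\begin{proof}
We first check that, in Definition~\ref{def:pos}, conditions~\eqref{pos1}
and~\eqref{pos2} imply condition~\eqref{pos3}. Let $(i,j,k)$ be cyclically
oriented. After applying an automorphism, we have $a_i=o$, $a_k=\infty$,
$V_{i,k}=\ms N\cdot o$, and $a_j=n\cdot o$ with $n$ in~$\ms N$. Then
$W=n\ms N\cdot o$ is a diamond with extremities $a_j$ and~$a_k$, contained in
$V_{i,k}$. Both $W^*=n\ms N^{-1}\cdot o$ and $V_{k,j}$ contain~$a_i$, so they are
equal, and $V_{j,k}=W\subset V_{i,k}$. Exchanging the roles of $a_i$ and $a_k$
gives $V_{i,j}\subset V_{i,k}$.

Now let $(a_i)$ be a tuple of pairwise transverse points and let $(a'_i)$ be
close to it. Choose elements $h_{i,k}=h_{k,i}$ of~$\G$, close to the identity,
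that send $(a_i,a_k)$ to $(a'_i,a'_k)$. For $j$ different from $i$ and~$k$, the
point $h_{i,k}^{-1}\cdot a'_j$ is close to~$a_j$, so it lies in the same
component of $\Omega_{a_i}\cap\Omega_{a_k}$. Thus diamonds $V_{i,k}$
satisfy~\eqref{pos1} and~\eqref{pos2} for $(a_i)$ if and only if the diamonds
$h_{i,k}V_{i,k}$ do so for~$(a'_i)$. Positivity is therefore locally constant.
\end{proof}

The cyclically oriented quadruples of the circle form a connected set, and
subtriples of positive quadruples are positive. Hence:

\begin{coro}[\sc One quadruple suffices]\label{coro:one}
A continuous transverse map from the circle to $\gp$ is positive as soon as one
cyclically oriented quadruple has a positive image.
\end{coro}

\section{Dilations and nested families}\label{sec:dil}

In this section $\rho$ is any representation of $\grf$ in~$\G$, and no positive
structure is assumed.

\begin{definition}[\sc Nested family]
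A \emph{nested family} for $\rho$ assigns to each closed interval $B$ of $\bgrf$
a non-empty compact subset $K(B)$ of~$\gp$, in such a way that
\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} $K(\gamma B)=\rho(\gamma)K(B)$ for all $\gamma$ in $\grf$,
\item\label{K2} $K(B)\subset\Int K(B')$ when $B\subset\Int B'$,
\item\label{K3} $K(B)$ and $K(B')$ are transverse when $B\cap B'=\emptyset$.
\end{enumerate}
For a point $x$ of the circle, we write $K(x)$ for $K(\{x\})$.
\end{definition}

The goal of the section is the following criterion.

\begin{proposition}[\sc Nesting criterion]\label{pro:nested}
If $K$ is a nested family for~$\rho$, then each $K(x)$ consists of one point
$\xi(x)$, and $\rho$ is $\Theta$-Anosov with limit map~$\xi$.
\end{proposition}

\subsection{Linear charts and dilations}
Let $p$ and $q$ be transverse. The differential at $0$ of the diffeomorphism
$Z\mapsto\exp(Z)\cdot p$ identifies $\mk u_q$ with $\ms T_p\gp$. We may thus
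regard this diffeomorphism as a chart
\[
e_{p,q}\colon\ms T_p\gp\longrightarrow\Omega_q\ ,\qquad e_{p,q}(0)=p\ .
\]
No choice is involved, so $g\cdot e_{p,q}(u)=e_{gp,gq}(gu)$ for $g$ in~$\G$. As
$\G$ is transitive on transverse pairs, it follows that $e_{p,q}(u)$ and
$e_{p,q}^{-1}(r)$ are continuous in $(p,q,u)$ and in $(p,q,r)$ respectively. The
\emph{dilation} of ratio $t>0$ is
\[
\delta^t_{p,q}\colon\Omega_q\longrightarrow\Omega_q\ ,\qquad
\delta^t_{p,q}\bigl(e_{p,q}(u)\bigr)=e_{p,q}(tu)\ .
\]
The point $\delta^t_{p,q}(r)$ is continuous in $(t,p,q,r)$ and equals $r$ when
$t=1$. Moreover $g\circ\delta^t_{p,q}=\delta^t_{gp,gq}\circ g$ for $g$ in~$\G$.

\subsection{A uniform dilation}
Let $K$ be a nested family. For $v$ in $\UH$, let $B_v$ be the closed interval
that contains $v^+$ and is cut out by the geodesic orthogonal to $v$ at its base
point. Set $K_v=K(B_v)$.

We have $v^+\in\Int B_v$ and $v^-\notin B_v$. By~\ref{K2} and~\ref{K3}, the set
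$K_v$ is thus a neighborhood of $K(v^+)$ and is transverse to $K(v^-)$.
Furthermore $B_{\phi_tv}\subset\Int B_v$ for $t>0$, and $B_v$ varies
continuously with~$v$. So, by~\ref{K2}, each $w$ in $\UH$ has an open
neighborhood $\mathcal O_w$ such that, for all $v$ in $\mathcal O_w$,
\begin{equation}\label{eq:local}
K_{\phi_3v}\subset K_{\phi_2w}\ ,\qquad
K_{\phi_1w}\subset K_v\subset K_{\phi_{-1}w}\ ,\qquad
K(v^-)\subset K_{-w}\ .
\end{equation}

\begin{lemma}[\sc Uniform dilation]\label{lem:dil}
There is $\lambda>1$ such that, for all $v$ in $\UH$, all $p$ in $K(v^+)$ and
all $q$ in $K(v^-)$,
\[
\delta^\lambda_{p,q}(K_{\phi_3v})\subset K_v\ .
\]
\end{lemma}
\begin{proof}
Fix $w$, and consider the compact sets $X=K_{\phi_2w}$ and $Y=K_{-w}$. They are
transverse by~\ref{K3}. Hence $(t,p,q,r)\mapsto\delta^t_{p,q}(r)$ is defined and
continuous on $\mathbb R_{>0}\times X\times Y\times X$. For $t=1$ its values lie
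in~$X$, which is contained in the interior of $K_{\phi_1w}$ by~\ref{K2}. By
compactness, there is $\lambda_w>1$ such that
\[
\delta^t_{p,q}(X)\subset K_{\phi_1w}
\quad\text{for all $(t,p,q)\in[1,\lambda_w]\times X\times Y$}\ .
\]
Let $v$ be in $\mathcal O_w$, $p$ in $K(v^+)$ and $q$ in $K(v^-)$.
By~\eqref{eq:local}, we have $p\in K_{\phi_3v}\subset X$ and $q\in Y$, and so,
for $1\leq t\leq\lambda_w$,
\[
\delta^t_{p,q}(K_{\phi_3v})\subset\delta^t_{p,q}(X)\subset K_{\phi_1w}\subset K_v\ .
\]
By~\ref{K1} and the equivariance of dilations, the inclusion
$\delta^t_{p,q}(K_{\phi_3v})\subset K_v$ then holds for $v$ in any
$\grf$-translate of~$\mathcal O_w$. Finitely many of the sets $\mathcal O_w$
project onto a cover of~$\ms US$. Take for $\lambda$ the least of the
corresponding numbers~$\lambda_w$.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:nested}}
\mbox{}\par\smallskip
\noindent{\sc The limit map:}
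Fix an orbit of the geodesic flow, with endpoints $v^+$ and~$v^-$, and choose
$p$ in $K(v^+)$ and $q$ in $K(v^-)$. For each $v$ on this orbit, let
\[
L_v=e_{p,q}^{-1}(K_v)\ ,
\]
a compact subset of the vector space $\ms T_p\gp$. Lemma~\ref{lem:dil} says that
$\lambda L_{\phi_3v}\subset L_v$ for all these~$v$. By induction,
\begin{equation}\label{eq:shrink}
L_{\phi_{3n}v}\subset\lambda^{-n}L_v\quad\text{for all $n\geq0$}\ .
\end{equation}
Every neighborhood of $p$ therefore contains $K_{\phi_{3n}v}$ for some~$n$.
By~\ref{K2}, it then contains $K(x)$ for all $x$ in $\Int B_{\phi_{3n}v}$, which
is a neighborhood of~$v^+$.

Taking $x=v^+$ gives $K(v^+)=\{p\}$. Since $v^+$ is an arbitrary point of the
circle, this defines the map~$\xi$, and the preceding paragraph shows that $\xi$
is continuous at~$v^+$. It is equivariant by~\ref{K1} and transverse
by~\ref{K3}.

\smallskip
\noindent{\sc Contraction:}
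We now have $L_v=e_v^{-1}(K_v)$ for every $v$ in $\UH$, where the chart
$e_v=e_{\xi(v^+),\xi(v^-)}$ and its inverse depend continuously on~$v$. We claim
that there is a constant $C$ such that, in $\ms T_{\xi(v^+)}\gp$ and for
all~$v$,
\begin{equation}\label{eq:balls}
\{u\mid\|u\|_v\leq C^{-1}\}\subset L_v\subset\{u\mid\|u\|_v\leq C\}\ .
\end{equation}
Indeed, by~\eqref{eq:local}, for $v$ close to a given~$w$, the set $K_v$ contains
the fixed neighborhood $K_{\phi_1w}$ of $e_w(0)$, and is contained in the fixed
compact subset $K_{\phi_{-1}w}$ of the image of~$e_w$. By continuity of the
charts and of the metrics, one constant works for all $v$ close to~$w$. The claim
follows by equivariance and compactness of~$\ms US$.

If $\|u\|_{\phi_{3n}v}=C^{-1}$, then $u$ is in $L_{\phi_{3n}v}$, and
$\|u\|_v\leq C\lambda^{-n}$ by~\eqref{eq:shrink} and~\eqref{eq:balls}. By
homogeneity,
\[
\|u\|_v\leq C^2\lambda^{-n}\,\|u\|_{\phi_{3n}v}
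\quad\text{for all $v\in\UH$ and $u\in\ms T_{\xi(v^+)}\gp$}\ .
\]
For $n$ large this gives~\eqref{eq:anosov}, with $T=3n$.\qed

\section{Positive representations are Anosov}\label{sec:anosov}

\subsection{Proof of Theorem~\ref{thm:A}}
Let $\xi\colon A\to\gp$ be a $\rho$-equivariant positive map, and let $V(I)$ be
the diamonds of Proposition~\ref{pro:incl}. For a closed interval~$B$, set
\[
K(B)=\bigcap_{I\supset B}V(I)\ ,
\]
where $I$ runs over the $A$-intervals containing~$B$. We check that $K$ is a
nested family.

As $A$ is dense, the intersection of finitely many $A$-intervals containing $B$
contains the closure of another one. By
Proposition~\ref{pro:incl}.\eqref{incl2}, the compact sets $\overline{V(I)}$,
for $I\supset B$, thus have the finite intersection property, and their
intersection is~$K(B)$. So $K(B)$ is compact and non-empty.
\begin{itemize}[leftmargin=*]
\item The uniqueness of $V(I)$ gives $V(\gamma I)=\rho(\gamma)V(I)$,
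whence~\ref{K1}.
\item If $B\subset\Int B'$, choose an $A$-interval $I$ with
$B\subset I\subset B'$. Any $A$-interval containing $B'$ contains~$\overline I$,
so $K(B)\subset V(I)\subset K(B')$. Since $V(I)$ is open, this gives~\ref{K2}.
\item If $B$ and $B'$ are disjoint, choose an $A$-interval $I$ with $B\subset I$
and $B'\subset I^*$. Then $K(B)\subset V(I)$ and $K(B')\subset V(I)^*$, and
Lemma~\ref{lem:opp} gives~\ref{K3}.
\end{itemize}
By Proposition~\ref{pro:nested}, $\rho$ is $\Theta$-Anosov. For $x$ in~$A$, the
point $\xi(x)$ belongs to $K(x)$, so the limit map extends~$\xi$.\qed

\smallskip
By Corollary~\ref{coro:one}, the limit map is positive on the whole circle.

\subsection{Proof of Corollary~\ref{cor:B}}
We use the stability of Anosov representations (\cite{Lab},
\cite[Theorem~5.13]{GW12}): the $\Theta$-Anosov representations form an open
subset of $\Hom(\grf,\G)$, on which the limit map $\xi_\rho$ depends continuously
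on~$\rho$.

Let $\rho_0$ be $\Theta$-positive, hence $\Theta$-Anosov, and fix a cyclically
oriented quadruple. Its image by $\xi_{\rho_0}$ is positive. By
Lemma~\ref{lem:deform}, so is its image by $\xi_\rho$ for $\rho$ close
to~$\rho_0$. Corollary~\ref{coro:one} then shows that $\xi_\rho$ is
positive.\qed

\section{Closedness}\label{sec:closed}

As in~\cite[Section~6]{GLW}, Theorem~\ref{thm:C} rests on the next proposition.
We keep from that paper the idea of moving one non-degenerate diamond by the
group and of inserting auxiliary points. Lemma~\ref{lem:closed} replaces the
study of Zariski closures of limits of diamonds.

\begin{proposition}[\sc Limits]\label{pro:limit}
Let $\rho$ be the limit of $\Theta$-positive representations $\rho_m$ with limit
maps~$\xi_m$. If, for some points $x_0$ and $y_0$ of the circle, the pairs
$(\xi_m(x_0),\xi_m(y_0))$ have a transverse limit, then $\rho$ is
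$\Theta$-positive.
\end{proposition}

\subsection{Proof of Proposition~\ref{pro:limit}}
Let $A$ be the union of the orbits of $x_0$ and~$y_0$. This set is countable, so
after extraction $\xi_m$ converges pointwise on $A$ to a $\rho$-equivariant
map~$\xi$. By Lemma~\ref{lem:deform}, $\xi$ is positive provided it is
transverse. So we fix $x\neq y$ in $A$ and prove that $\xi(x)$ and $\xi(y)$ are
transverse. We denote by $V_m(I)$ the diamonds attached to~$\xi_m$. Note that
only finitely many diamonds have given extremities $a$ and~$b$, because
$\Omega_a\cap\Omega_b$ is semi-algebraic.

\smallskip
\noindent{\sc Two auxiliary points:}
Write $(\xi_m(x_0),\xi_m(y_0))=h_m\cdot(\xi(x_0),\xi(y_0))$, with $h_m$ tending
to the identity. After extraction, $V_m(]x_0,y_0[)=h_mD$ for a fixed
diamond~$D$. Choose $\gamma$ in $\grf$ sending $[x_0,y_0]$ into $]x,y[$, for
instance a large power of an element with attracting point in $]x,y[$ and
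repelling point outside $[x_0,y_0]$. The elements $g_m=\rho_m(\gamma)h_m$
converge to $\rho(\gamma)$, and Proposition~\ref{pro:incl} gives
\[
g_mD\subset V_m(]x,y[)\ .
\]
Pick $p$ in $\rho(\gamma)D$. Since $D$ is open, $p$ lies in $V_m(]x,y[)$ for $m$
large. The points $g_m^{-1}\xi_m(x)$ and $g_m^{-1}\xi_m(y)$ are transverse
to~$D$, and so are their limits by Lemma~\ref{lem:closed}. Hence $\xi(x)$ and
$\xi(y)$ are transverse to~$p$.

Exchanging $x$ and~$y$, we find a point $q$ which is transverse to $\xi(x)$ and
$\xi(y)$, and lies in $V_m(]y,x[)$ for $m$ large.

\smallskip
\noindent{\sc Conclusion:}
For a given~$m$, consider the quadruples $(\xi_m(x),p',\xi_m(y),q')$ with $p'$ in
$V_m(]x,y[)$ and $q'$ in $V_m(]y,x[)$. They form a connected set, and they
consist of pairwise transverse points by Lemma~\ref{lem:opp}. Some of them are
images by $\xi_m$ of cyclically oriented quadruples, so all of them are positive
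by Lemma~\ref{lem:deform}.

In particular $(\xi_m(x),p,\xi_m(y),q)$ is positive for $m$ large. Thus
$\xi_m(x)\in W$ and $\xi_m(y)\in W^*$ for a diamond $W$ with extremities $p$
and~$q$, which after extraction does not depend on~$m$. Both $W$ and $W^*$ are
closed in $\Omega_p\cap\Omega_q$, and this set contains $\xi(x)$ and $\xi(y)$. So
$\xi(x)\in W$ and $\xi(y)\in W^*$, and these points are transverse by
Lemma~\ref{lem:opp}.\qed

\subsection{Proof of Theorem~\ref{thm:C}}
An element of $\G$ is \emph{$\Theta$-loxodromic} if it has an attracting fixed
point in~$\gp$, that is, a fixed point at which its differential has spectral
radius less than~$1$. It then has exactly one attracting and one repelling fixed
point, and they are transverse (see~\cite{GGKW} or~\cite[Section~1]{BGLPW}). By
the implicit function theorem, these points depend continuously on the element.

Let $\rho$ be $\Theta$-Anosov with limit map~$\xi$, and let $\gamma\neq1$.
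Applying~\eqref{eq:anosov} along the axis of~$\gamma$, in both directions, shows
that $\rho(\gamma)$ is $\Theta$-loxodromic with attracting point $\xi(\gamma^+)$
and repelling point $\xi(\gamma^-)$. By Theorem~\ref{thm:A} and
Corollary~\ref{cor:B}, the $\Theta$-positive representations thus form an open
subset of $\Hom^\Theta(\grf,\G)$.

Suppose finally that $\Theta$-positive representations $\rho_m$ converge
to~$\rho$, and that $\rho(\gamma)$ is $\Theta$-loxodromic for some~$\gamma$. Then
$(\xi_m(\gamma^+),\xi_m(\gamma^-))$ converges to the pair of attracting and
repelling points of $\rho(\gamma)$, which is transverse. By
Proposition~\ref{pro:limit}, $\rho$ is $\Theta$-positive.\qed

\end{document}
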